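\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\F}{{\mathbf{F}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\M}{{\mathcal{M}}}

\begin{document}

\title{On the Smallest Cocompact Lattices in $\SL_n(\R)$ and $\SU(n-1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siegel's minimal covolume problem is solved for cocompact lattices in
$\SL_n(\R)$, $n\ge9$, and for compact arithmetic complex hyperbolic orbifolds
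of complex dimension at least $11$. In $\SL_n(\R)$ the smallest lattices come
from the maximal orders of the rational division algebras ramified only at $2$
and $3$. The smallest complex hyperbolic orbifolds come from algebras over
$\Q(\sqrt{-7})$ ramified only above $2$, with index equal to the least prime
factor of $n$. We give the exact volumes and describe all the minimizers. The
proof turns the question into an optimization over Hasse invariants. Examples
in $\SL_8(\R)$ and in complex dimension $10$ show that neither threshold can be
lowered.
\end{abstract}

\section{Overview}
\label{overview}

The covolumes of the lattices in a noncompact simple Lie group are bounded away
from zero \cite{KM}. The problem of finding the smallest one goes back to
Siegel \cite{Sie}, who solved it for $\SL_2(\R)$. It has a cocompact and a
noncocompact version, and the two usually have different answers. This article
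is about the cocompact version.

In high dimensions the main tools are Prasad's volume formula \cite{P} and the
index estimates of Borel and Prasad \cite{BP}. They were applied to arithmetic
real hyperbolic orbifolds in \cite{B} and \cite{BE}, and to quaternionic ones
in \cite{EK}. For groups of type $A$ less is known. Thilmany \cite{T} proved
that $\SL_n(\Z)$ has the smallest covolume in $\SL_n(\R)$ for $n\ge3$, but this
lattice is not cocompact. Emery and Stover \cite{ES} found the smallest
noncompact arithmetic complex hyperbolic orbifolds in every dimension, and
Stover \cite{S} found the smallest compact arithmetic one in complex dimension
$2$. Small cocompact lattices over local fields of positive characteristic were
studied in \cite{CRT}. As far as we know, the cocompact minimum has not been
determined in $\SL_n(\R)$ for any $n\ge3$, nor among arithmetic complex
hyperbolic orbifolds in any dimension above $2$.

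What sets type $A$ apart is that a group can be made anisotropic by ramifying a
division algebra at one or two primes, without enlarging the field of
definition. One then has to decide which algebra is the cheapest. A question of
this kind was answered in coding theory by Hollanti, Lahtonen, Ranto, and
Vehkalahti \cite{HLRV}. They expressed the density of a maximal order through
the Hasse invariants of the algebra, and minimized over all the invariants
allowed by class field theory. Their optimum puts the ramification at the two
smallest primes. We use the same idea. A prime $p$ of local index $d$
contributes roughly $p^{n^2(1-1/d)/2}$ to the covolume, which is the square
root of its contribution to the discriminant in \cite{HLRV}. Here, however, we
also have to account for normalizers, for unitary groups, and for all possible
fields of definition. For these we follow the methods of \cite{BP},
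\cite{MS}, \cite{T}, and \cite{ES}.

We show that for $n\ge9$ the smallest covolume of a cocompact lattice in
$\SL_n(\R)$ is exactly
\[\frac1{n^2}\prod_{i=1}^{n-1}(2^i-1)(3^i-1)\]
times the covolume of $\SL_n(\Z)$. Up to automorphisms, $\varphi(n)/2$
lattices attain it. No arithmeticity assumption is needed here.

In $\SU(n-1,1)$ a division algebra of any index greater than one already forces
compactness. For $n\ge12$ the best choice has center $\Q(\sqrt{-7})$ and is
ramified at the two primes above $2$, and its index is the least prime factor
of $n$. For $n=3$ this is the algebra behind Mumford's fake projective plane
\cite{PY}.

Both statements are false for the preceding value of $n$. We do not determine
the minima below the thresholds, and in the complex hyperbolic case we say
nothing about nonarithmetic lattices.

Section \ref{prelim} collects the volume and index formulas and constructs the
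two families of lattices. Section \ref{bound} rules out every field of
definition other than $\Q$ and proves the result for $\SL_n(\R)$. Complex
hyperbolic orbifolds are treated in Section \ref{complex}, and the two
borderline cases in Section \ref{border}.

\section{Division algebras, parahoric subgroups, and covolumes}
\label{prelim}

We refer to \cite{R} for maximal orders and to \cite{Tits} for parahoric
subgroups. Throughout, $n\ge8$, $\varepsilon=\gcd(n,2)$, and logarithms are
natural. The group $H$ is either $\SL_n(\R)$ ({\it Case R}) or $\SU(n-1,1)$
({\it Case U}), and $Z$ is its center. We use the Haar measure defined by the
invariant differential form that gives the compact form $\SU(n)$ volume one,
and write $\mu(\Gamma)$ for the covolume of $\Gamma$. In Case U a lattice
$\Gamma\supseteq Z$ defines a complex hyperbolic orbifold of dimension $n-1$.
Its Euler characteristic has absolute value $n^2\mu(\Gamma)$ and is
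proportional to its volume \cite{BP}, \cite{ES}.

In Case R all lattices are arithmetic \cite{M}. Every arithmetic lattice lies
in a maximal one, and these arise as follows \cite[Proposition 1.4]{BP}. There
are a totally real field $k$ of degree $m$ and a simply connected $k$-group $G$
that gives $H$ at one real place $v_0$ and is compact at the others. There is
also a coherent family of parahoric subgroups $P_v\subseteq G(k_v)$, one for
each finite place $v$. The maximal lattice $\Gamma$ is the normalizer in $H$ of
\[\Lambda=G(k)\cap\prod_vP_v.\]
It is cocompact if and only if $G$ is anisotropic over $k$.

The group $G$ is of one of two kinds. An {\it inner} form is $\SL_1(\A)$, where
$\A$ is a central simple $k$-algebra of degree $n$. This occurs only in Case R
with $k=\Q$. We then put $\ell=k$ and call every place split. An {\it outer}
form is $\SU(\A,\tau)$, where $\A$ has degree $n$ over a quadratic extension
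$\ell$ of $k$ and $\tau$ is an involution of the second kind. The field $\ell$
has exactly two real places in Case R and none in Case U. The algebra $\A$ can
ramify only above finite places $v$ that split in $\ell$. We denote its local
index at such a place by $d_v$. The index of $\A$ is the least common multiple
of the $d_v$.

Let $D_k$ and $D_\ell$ be the absolute values of the discriminants, $h$ the
class number of $\ell$, and $q_v$ the size of the residue field at $v$. Put
\[\delta=\frac{D_\ell}{D_k^{[\ell:k]}},\qquad
V_n=\prod_{i=1}^{n-1}\frac{i!}{(2\pi)^{i+1}},\qquad
s=\begin{cases}(n-1)(n+2)/2,&n\text{ odd},\\
(n-2)(n+1)/2,&n\text{ even}.\end{cases}\]

\begin{proposition}[Volume formula, {\cite[2.10 and 3.7]{P}}]
\label{prasad}
Let $M_v$ be the reductive quotient of $P_v$, and let $\M_v$ be that of a
special parahoric subgroup of maximal volume in the quasi-split inner form of
$G$. Then
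\[\mu(\Lambda)=D_k^{(n^2-1)/2}\delta^{s/2}V_n^m\prod_ve_v,\qquad
e_v=\frac{q_v^{(\dim M_v+\dim\M_v)/2}}{|M_v(\F_{q_v})|}>1.\]
Replacing $P_v$ by a parahoric subgroup of index $j$ multiplies $e_v$ by $j$.
\end{proposition}

Write $e_v=e_v^0\lambda_v$, where $e_v^0>1$ is the value obtained for
$M_v=\M_v$. If $\chi$ is the character of $\ell/k$, then
\[E:=\prod_ve_v^0=\zeta_k(2)L(3,\chi)\zeta_k(4)L(5,\chi)\cdots,\]
with the last factor evaluated at $n$. For $k=\Q$ we have
$1<E\le\prod_{i=2}^n\zeta(i)<2.3$.

The next quantity will measure the price of a Hasse invariant with
denominator $d$.

\begin{definition}
For a prime power $q$ and a divisor $d$ of $n$, let
\[w(q,d)=\frac1d\prod_{1\le i<n,\ d\nmid i}(q^i-1).\]
In particular $w(q,1)=1$.
\end{definition}

\begin{lemma}
\label{price}
Let $1<d<d'$ be divisors of $n$. (Parts (a) and (b) also hold for $d=n$.)

(a) We have $w(q,d)>1$ and $w(q,d)>0.288\,q^{n^2(1-1/d)/2}/d$.

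(b) The value $w(q,d)$ increases strictly with $q$, and
$w(q,d)\ge(q/2)^{n^2(1-1/d)/2}w(2,d)$.

(c) We have
$\displaystyle\frac{w(q,d')}{w(q,d)}>\frac d{2d'}\,2^{n^2(1/d-1/d')/2}>1$.
\end{lemma}

\begin{IEEEproof}
The exponents $i$ in the product add up to $n^2(1-1/d)/2$. Hence
\[d\,w(q,d)=q^{n^2(1-1/d)/2}\prod_{i<n,\ d\nmid i}(1-q^{-i}).\]
Part (a) follows from $\prod_{i\ge1}(1-2^{-i})>0.288$ and from the presence of
the factor $q^{n-1}-1>n$. Part (b) follows from $q^i-1\ge(q/2)^i(2^i-1)$. In
(c) the factor with $i=1$ cancels, and $\prod_{i\ge2}(1-q^{-i})>1/2$. For the
last inequality put $j=n/d-n/d'\ge1$. Then $d'/d\le1+j$ and
$2^{nj/2}>2(1+j)$.
\end{IEEEproof}

A place may also enlarge the normalizer of $\Lambda$. We keep track of this
with a second local quantity.

\begin{definition}
At a split place let $\iota_v=d_v$ if $P_v$ is maximal, and $\iota_v=n$
otherwise. At an inert place let $\iota_v=2$ if $n$ is even and the type of
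$P_v$ is invariant under the nontrivial symmetry of the local Dynkin diagram,
and $\iota_v=1$ otherwise. At a place ramified in $\ell$ let $\iota_v=1$.
\end{definition}

\begin{lemma}
\label{local}
Write $q=q_v$.

(a) If $v$ is split, then $\lambda_v/\iota_v\ge w(q,d_v)$, with equality
exactly when $P_v$ is maximal.

(b) If $v$ is inert, then $\lambda_v/\iota_v\ge1$, with equality exactly when
$P_v$ is hyperspecial. If $G$ is not quasi-split at $v$, then
$\lambda_v/\iota_v\ge(q^n-1)/(q+1)$.

(c) Let $v$ be ramified in $\ell$ with $q=7$. If $G$ is quasi-split at $v$,
then $\lambda_v=1$ for special $P_v$, and $\lambda_v>2$ for all other $P_v$. If
$G$ is not quasi-split at $v$, then $n$ is even and $\lambda_v\ge7^{n/2}-1$,
with equality exactly when $P_v$ is the stabilizer of a self-dual lattice.

In particular, $e_v/\iota_v>1$ at every finite place.
\end{lemma}

\begin{IEEEproof}
The reductive quotients below can be read from the tables in \cite{Tits}; see
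also \cite{MS}.

(a) Let $d=d_v$. A maximal $P_v$ is the norm one group of a maximal order. The
group $M_v(\F_q)$ consists of the elements of $\GL_{n/d}(\F_{q^d})$ whose
determinant has norm one in $\F_q$. Thus $\dim M_v=n^2/d-1$ and
\[|M_v(\F_q)|=\frac{q^{n^2/d}}{q-1}\prod_{j=1}^{n/d}(1-q^{-jd}).\]
Since $\M_v=\SL_n$, this gives $\lambda_v=d\,w(q,d)$. A nonmaximal parahoric
subgroup has index at least $(q^n-1)/(q^d-1)>n/d$ in a maximal one.

(b) A maximal $P_v$ has $M_v=S(U_t\times U_{n-t})$ for some $t$, and therefore
\[\lambda_v=q^{t(n-t)}\frac{u_n}{u_tu_{n-t}},\qquad
u_j=\prod_{i=1}^j(1-(-q)^{-i})\in[1,3/2].\]
The values $t=0,n$ are the hyperspecial ones. They give $\lambda_v=\iota_v=1$
and occur only for quasi-split groups. For $t=1,n-1$ we get $\iota_v=1$ and
$\lambda_v=(q^n-(-1)^n)/(q+1)$. For the other values of $t$ we get
$\lambda_v\ge\frac49q^{2n-4}>2q^{n-1}$. A nonmaximal parahoric subgroup has
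index at least $3$ in a maximal one, while $\iota_v\le2$.

(c) A maximal $P_v$ has $M_v=\Sp_t\times\SO_{n-t}$ with $t$ even, and $\M_v$
has the dimension and order of $\Sp_{2\lfloor n/2\rfloor}$. The number
$c=(\dim\M_v-\dim M_v)/2$ equals $t(n-1-t)/2$ for odd $n$ and $(t+1)(n-t)/2$
for even $n$. We have $|\M_v(\F_7)|>0.97\cdot7^{\dim\M_v}$ and
$|M_v(\F_7)|\le\frac87\,7^{\dim M_v}$, so $\lambda_v>0.84\cdot7^c$. In the
quasi-split case $c=0$ exactly at the special vertices, where $\lambda_v=1$.
In the other case $n$ is even, $t\le n-2$, and the orthogonal group is
nonsplit. The self-dual lattice has $t=0$ and
\[\lambda_v=7^{n/2}\,\frac{1-7^{-n}}{1+7^{-n/2}}=7^{n/2}-1.\]
For $t>0$ we have $c\ge n-1$, and $\lambda_v$ is larger. A nonmaximal parahoric
subgroup has index at least $8$ in a maximal one.

The last claim follows from (a) and (b), and at ramified places from $e_v>1$.
\end{IEEEproof}

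Let $C$ be the center of $G$ and $\overline G$ the adjoint group.

\begin{proposition}[Rohlfs; see {\cite[Proposition 2.9]{BP}}]
\label{rohlfs}
The quotient $\Gamma/\Lambda Z$ is isomorphic to the group $B$ of the classes
in $H^1(k,C)$ that come from $\overline G(k)$, are trivial at $v_0$, and
preserve the type of every $P_v$.
\end{proposition}

By the Hasse principle for $G$, a class that is trivial at all real places
comes from $\overline G(k)$. The following estimate is essentially that of
\cite[Section 4]{MS} and \cite[Section 3]{T}. We include the proof because we
need it in both cases.

\begin{lemma}
\label{index}
We have $[\Gamma:\Lambda]\le I\prod_v\iota_v$. Here $I=1$ for inner forms and
$I=nh\varepsilon^{m-1}$ in Case U. For outer forms in Case R we have
$I=nh\varepsilon^m$ if $m\ge2$, and $I=4nh$ if $m=1$. Consequently
\begin{equation}
\label{master}
\mu(\Gamma)\ge I^{-1}D_k^{(n^2-1)/2}\delta^{s/2}V_n^m
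\prod_v\frac{e_v}{\iota_v}.
\end{equation}
For inner forms equality holds when all the $P_v$ are maximal.
\end{lemma}

\begin{IEEEproof}
The index $[\Lambda Z:\Lambda]$ is $1$ in Case R. In Case U it is $n/\omega$,
where $\omega$ is the number of $n$th roots of unity in $\ell$.

For an inner form $H^1(\Q,C)=\Q^*/\Q^{*n}$, and the classes trivial at infinity
are those of the positive numbers $x$. They are determined by their valuations
modulo $n$. The local diagram at $p$ is a cycle with $n/d_p$ vertices, and $x$
rotates it by $\ord_p(x)$ steps. So $\ord_p(x)$ has at most $\iota_p$ possible
values modulo $n$, and exactly $\iota_p$ if $P_p$ is maximal.

For an outer form, $H^1(k,C)$ consists of the pairs $(y,x)\in k^*\times\ell^*$
with $y^n=N_{\ell/k}(x)$, modulo the pairs $(N_{\ell/k}(z),z^n)$. A similitude
is mapped to its multiplier and its reduced norm
\cite[(30.13) and \S31.A]{KMRT}. The kernel of the map
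$(y,x)\mapsto x\in\ell^*/\ell^{*n}$ consists of classes of the form $(\pm1,1)$.
At a real place that does not split in $\ell$, the signature is $(n,0)$ or
$(n-1,1)$, so multipliers are positive there. Hence the map is injective on
$B$, except in Case R with $m=1$, where its kernel has order at most $2$.

Consider the valuations of $x$ modulo $n$ for a class in $B$. Above a ramified
place the equation $y^n=N_{\ell/k}(x)$ forces the valuation to be $0$. Above an
inert place it is $0$ or $n/2$, and in the latter case the class acts on the
diagram by the nontrivial symmetry. Above a split place the two valuations are
opposite, and the class acts by a rotation as before. Altogether there are at
most $\prod_v\iota_v$ possibilities.

The classes in $\ell^*/\ell^{*n}$ with all valuations divisible by $n$ form a
group $Y$ of order at most $h|U/U^n|$, where $U$ is the unit group of $\ell$.
By Dirichlet's theorem $|U/U^n|$ equals $\varepsilon n^m$ in Case R and
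$\omega n^{m-1}$ in Case U. The image of the norm map $Y\to k^*/k^{*n}$
contains the squares of the units of $k$, so it has order at least
$(n/\varepsilon)^{m-1}$. The classes in $Y$ that come from $B$ lie in the
kernel of this map. Multiplying these bounds gives the stated values of $I$.
\end{IEEEproof}

We can now construct the two families of lattices.

\begin{exam}
\label{exR}
Let $\A$ be the division algebra over $\Q$ with Hasse invariants $j/n$ at $2$
and $-j/n$ at $3$, where $\gcd(j,n)=1$, and no other ramification. Then
$\A\otimes\R=M_n(\R)$. Let $\Lambda$ be the norm one group of a maximal order
of $\A$. Its normalizer in $\SL_n(\R)$ is cocompact. By Lemmas \ref{local} and
\ref{index} the normalizer has covolume
\[\alpha_n=w(2,n)\,w(3,n)\,V_n\prod_{i=2}^n\zeta(i)
=\frac{\mu(\SL_n(\Z))}{n^2}\prod_{i=1}^{n-1}(2^i-1)(3^i-1).\]
\end{exam}

For unitary groups the reciprocity law takes the following form.

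\begin{proposition}[{\cite[Section 2]{C}}]
\label{parity}
Fix an imaginary quadratic field $\ell$. For each prime $p$ prescribe an inner
form over $\Q_p$ of the quasi-split group $\SU_n$ attached to $\ell$,
quasi-split for almost all $p$. Let $\nu$ be the number of nonsplit primes at
which it is not quasi-split. These local groups come from a $\Q$-group attached
to $\ell$ with real points $\SU(n-1,1)$ if and only if $n$ is odd or
\[\frac n2-1+\nu+\sum_{p\text{ split},\ d_p>1}\frac n{d_p}\equiv0\pmod2.\]
\end{proposition}

\begin{exam}
\label{exU}
Let $r$ be the least prime factor of $n$, let $\ell=\Q(\sqrt{-7})$, and let
$\varpi=(1+\sqrt{-7})/2$, so that $2=\varpi\bar\varpi$. Take $G=\SU(\A,\tau)$
over $\Q$ with real points $\SU(n-1,1)$ and the following local data.
\begin{itemize}
\item At $2$ the local index is $r$ and $P_2$ is maximal.
\item If $n$ is odd, $P_7$ is special. If $n$ is even, $G$ is not quasi-split
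at $7$ and $P_7$ is the stabilizer of a self-dual lattice.
\item At all other primes $P_p$ is hyperspecial.
\end{itemize}
Proposition \ref{parity} shows that $G$ exists. The algebra $\A$ has index $r$.
An isotropic vector over the underlying division algebra would give a totally
isotropic complex subspace of dimension $r\ge2$. This is impossible in
signature $(n-1,1)$, so $\Gamma$ is cocompact.

The classes $(1,-1)$ and $(1,(\varpi/\bar\varpi)^{n/r})$ generate a group of
order $\varepsilon r$. They are trivial at infinity and preserve the types at
the unramified primes. They also preserve the type at $7$, where the vertices
are distinguished by their reductive quotients. Thus
$[\Gamma:\Lambda]\ge(n/\varepsilon)\varepsilon r=nr$, which is the upper bound
of Lemma \ref{index}. The covolume of $\Gamma$ is therefore
\[\beta_n=\frac{\theta_n}n\,w(2,r)\,7^{s/2}V_nE,\qquad
\theta_n=\begin{cases}1,&n\text{ odd},\\7^{n/2}-1,&n\text{ even},\end{cases}\]
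where $E$ is the Euler product of $\Q(\sqrt{-7})/\Q$.
\end{exam}

\section{Covolume bound}
\label{bound}

In this section and the next we assume $n\ge9$ in Case R and $n\ge12$ in
Case U. It will be convenient to have simple upper bounds
$\alpha_n\le V_n\gamma_n$ and $\beta_n\le V_n\gamma_n$ in the respective cases.
We may take
\[\gamma_n=\begin{cases}
0.375\cdot6^{n(n-1)/2}/n^2&\text{in Case R},\\
0.87\cdot7^{s/2}\,2^{n(n-1)/2}/n^2&\text{in Case U, $n$ odd},\\
0.58\cdot7^{(s+n)/2}\,2^{n^2/4}/n&\text{in Case U, $n$ even}.
\end{cases}\]
Indeed, $E<2.3$ and $\prod_{i\le8}(1-2^{-i})(1-3^{-i})<0.163$. In Case U we use
$w(2,r)\le w(2,n)<\frac38\,2^{n(n-1)/2}/n$ for odd $n$, and
$w(2,2)<\frac14\,2^{n^2/4}$ for even $n$.

We also need a bound for the class number. Let $\ell$ have degree $N$ and $r_2$
complex places. Every ideal class contains an ideal of norm at most the
Minkowski bound $X$, and there are at most $X^3\zeta_\ell(3)$ such ideals.
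Hence
\begin{equation}
\label{class}
h\le\zeta(3)^N\left(\frac{N!}{N^N}\Bigl(\frac4\pi\Bigr)^{r_2}\right)^3
D_\ell^{3/2}.
\end{equation}
From now on we write $a=(n^2-7)/2$ and $b=(s-3)/2$.

\begin{proposition}
\label{field}
If $k\ne\Q$, then $\mu(\Gamma)>\alpha_n$ in Case R and $\mu(\Gamma)>\beta_n$ in
Case U.
\end{proposition}

\begin{IEEEproof}
The form is outer and $I\le2^mnh$. By \eqref{class} we have
$2^mh\le D_\ell^{3/2}/\kappa$. Here $\kappa=70$ for $m=2$ in Case R,
$\kappa=34$ for $m=2$ in Case U, and $\kappa=1280$ for $m\ge3$. The last value
is computed at $m=3$. It remains valid for larger $m$, because $N!/N^N$ is at
least halved when $N$ increases by one. As $D_\ell=D_k^2\delta$, the inequality
\eqref{master} gives
\begin{equation}
\label{big}
\mu(\Gamma)>\frac\kappa n\,D_k^a\,\delta^b\,V_n^m.
\end{equation}

Let first $m=2$. Put $\delta_0=11$ in Case R and $\delta_0=5$ in Case U. We
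claim that $D_k^a\delta^b\ge5^a\delta_0^b$. The quartic fields with two real
places and $D_\ell<400$ have $D_\ell=275$, $283$, or $331$. The totally complex
ones with $D_\ell<144$ have $D_\ell=117$ or $125$ \cite{BFP}. This proves the
claim for $D_k=5$. If $D_k>5$, then $D_k^2\mid D_\ell$ forces $D_\ell\ge400$ in
Case R and $D_\ell\ge144$ in Case U. In our ranges $a/b\ge1.8$ in Case R and
$a/b\ge1.85$ in Case U. Hence $(D_k/5)^{a/b}\delta$ is at least
$(400/25)^{0.9}>11$ or $(144/25)^{0.925}>5$, respectively, and the claim
follows.

Let then $m\ge3$. We have $D_k\ge49^{m/3}$. For $m=3,4$ the smallest totally
real discriminants are $49$ and $725$, and for $m\ge5$ Minkowski's bound
$D_k\ge(m^m/m!)^2$ suffices. Observe that
\begin{equation}
\label{Vstep}
V_{n+1}/V_n=n!/(2\pi)^{n+1}>e^{-5.6}\qquad(n\ge9).
\end{equation}
The inequality $49^{a/3}V_n>1$ holds for $n=9$, and by \eqref{Vstep} it holds
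for all larger $n$. So the right side of \eqref{big} is at least
$1280\cdot49^aV_n^3/n$.

It remains to show that the two ratios
\[R_2=\frac{\kappa\,5^a\delta_0^b\,V_n}{n\gamma_n},\qquad
R_3=\frac{1280\cdot49^a\,V_n^2}{n\gamma_n}\]
exceed one. Table \ref{tab} verifies this for the two smallest values of $n$.
When $n$ is replaced by $n+2$, the exponent $a$ grows by $2n+2$, and $s$ grows
by $2n+1$ or $2n+3$. The quantity $n\gamma_n$ is multiplied by at most
$7c^{2n+1}$, where $c=6$ in Case R and $c=2\sqrt7$ in Case U. By \eqref{Vstep},
$\log R_2$ and $\log R_3$ therefore grow by at least
\[(2n+1)\log\frac{5\sqrt{\delta_0}}c-13.2\qquad\text{and}\qquad
(2n+1)\log\frac{49}c-24.4.\]
Both numbers are positive in our ranges.
\end{IEEEproof}

\begin{table}[ht]
\caption{Lower bounds for the initial values in Proposition \ref{field}}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|r|r|r|r|r|r|}\hline
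Case&$n$&$a$&$b$&$\log V_n$&$\log R_2$&$\log R_3$\\\hline
R&$9$&$37$&$20.5$&$-44.708$&$6.9$&$0.4$\\
R&$10$&$46.5$&$20.5$&$-50.285$&$0.6$&$10$\\\hline
U&$12$&$68.5$&$31$&$-59.949$&$4.3$&$54$\\
U&$13$&$81$&$43.5$&$-63.854$&$1.1$&$55$\\\hline
\end{tabular}
\end{center}
\end{table}

Only groups over $\Q$ are left, and for them the problem is an optimization
over Hasse invariants.

\begin{thm}[Main Theorem]
\label{mainR}
Let $n\ge9$. Every cocompact lattice $\Gamma$ in $\SL_n(\R)$ satisfies
\[\mu(\Gamma)\ge\frac{\mu(\SL_n(\Z))}{n^2}\prod_{i=1}^{n-1}(2^i-1)(3^i-1).\]
Equality holds exactly for the lattices of Example \ref{exR}. They form
$\varphi(n)/2$ classes under the automorphisms of $\SL_n(\R)$.
\end{thm}

\begin{IEEEproof}
We may assume that $\Gamma$ is maximal and, by Proposition \ref{field}, that
$k=\Q$.

Suppose first that $G$ is outer. Then $\ell$ is real quadratic, say of
discriminant $D$, and $G$ is the special unitary group of a Hermitian form over
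the division algebra underlying $\A$. If $\A$ had index at most $2$, this form
would be isotropic by the Hasse principle \cite[Chapter 10, \S6]{Sch}. Indeed,
its rank would be at least $5$, so the split places, including the real one,
would give no obstruction. At a nonsplit prime it becomes an ordinary Hermitian
form of dimension $n$, whose Witt index is at least $(n-2)/2>2$.

Hence $d_p\ge3$ for some split prime $p$. By \eqref{class} we have
$h\le0.181D^{3/2}$. Lemma \ref{price}(a) and \eqref{master} now give
\[\frac{\mu(\Gamma)}{V_n\gamma_n}>
\frac{0.288}{4\cdot0.181\cdot0.375}\,\frac{D^bp^{n^2/3}}{6^{n(n-1)/2}}
>\frac{D^bp^{n^2/3}}{6^{n(n-1)/2}}.\]
For $D=5,8,12,13$ the smallest split primes are $11,7,11,3$, and all other
fields have $D\ge17$. So $Dp\ge34$. Since $b\le n^2/3$, the numerator is at
least $17^b2^{n^2/3}$. The logarithm of $17^b2^{n^2/3}6^{-n(n-1)/2}$ exceeds
$12$ for $n=9$ and $0.5$ for $n=10$. It grows when $n$ is replaced by $n+2$,
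because $17^{1/2}2^{2/3}>6$. Thus $\mu(\Gamma)>\alpha_n$.

Suppose next that $G=\SL_1(\A)$. As $G$ is anisotropic, $\A$ is a division
algebra. It splits at infinity, so its finite Hasse invariants add up to an
integer. By Lemma \ref{local}(a) and \eqref{master},
\[\mu(\Gamma)\ge\mu(\SL_n(\Z))\prod_pw(p,d_p),\]
with equality exactly when all the $P_p$ are maximal. Some prime has $d_p\ge3$.
Its invariant cannot be cancelled by multiples of $1/2$, so at least two primes
have $d_p\ge3$.

If there is a third ramified prime, then the product of the numbers
$p^{1-1/d_p}$ over these three primes is at least $2^{2/3}3^{2/3}5^{1/2}>7.3$.
By Lemma \ref{price}(a),
\[\prod_pw(p,d_p)>\Bigl(\frac{0.288}n\Bigr)^3\,7.3^{n^2/2}
>\frac{6^{n(n-1)/2}}{n^2}>w(2,n)w(3,n).\]
If exactly two primes ramify, their invariants are opposite, so both local
indices equal $n$. By Lemma \ref{price}(b) the product is then smallest exactly
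for the primes $2$ and $3$. This proves the bound. In the case of equality all
the $P_p$ are maximal, so $\Lambda$ is the norm one group of a maximal order.

There are $\varphi(n)$ algebras in Example \ref{exR}. The maximal orders of
each are conjugate by Eichler's theorem \cite[Sections 34--35]{R}. Passing to
the opposite algebra corresponds to the automorphism $g\mapsto(g^T)^{-1}$.
Conversely, an automorphism carrying one of the lattices to another induces a
$\Q$-isomorphism of the algebraic groups, by Borel's density theorem. The
algebras are then isomorphic or opposite. This leaves $\varphi(n)/2$ classes.
\end{IEEEproof}

\section{Compact complex hyperbolic orbifolds}
\label{complex}

In Case U the algebra does not have to be a division algebra, and a single
split prime supplies both nontrivial Hasse invariants. On the other hand, the
center must now be optimized too, and the parity condition of Proposition
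\ref{parity} has a cost.

\begin{thm}
\label{mainU}
Let $n\ge12$. Every cocompact arithmetic lattice $\Gamma$ in $\SU(n-1,1)$
satisfies $\mu(\Gamma)\ge\beta_n$. Equality holds exactly for the lattices of
Example \ref{exU}.
\end{thm}

\begin{IEEEproof}
Again we may assume that $\Gamma$ is maximal and $k=\Q$. Let $D=D_\ell$. If
$\A$ were a matrix algebra over $\ell$, the Hermitian form would be an
indefinite rational quadratic form in $2n$ variables, and hence isotropic. So
some split prime $p$ has $d_p>1$, and then $d_p\ge r$. By Lemma \ref{price},
\begin{equation}
\label{cheap}
w(p,d_p)\ge(p/2)^{n^2(1-1/r)/2}\,w(2,r).
\end{equation}

{\it The center.} Suppose that $D\ne7$. We have
$n^2(1-1/r)/2\ge s/2+(n+2)/4$, with equality for even $n$. Combining
\eqref{master} and \eqref{cheap} with $\theta_n<7^{n/2}$ gives
\[\frac{\mu(\Gamma)}{\beta_n}>
\frac{(Dp/14)^{s/2}\,(p/2)^{(n+2)/4}}{2.3\,h\,7^{n/2}}.\]
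For $D=3,4,8,11$ we have $h=1$ and $p\ge7,5,3,3$, respectively. For $D\ge15$ we
use $p\ge2$ and the bound $h\le0.38D^{3/2}$ from \eqref{class}. At $n=12$ the
logarithm of the right side is at least $2.2$ in all these cases, the smallest
value occurring for $D=4$. When we pass from $12$ to $13$, or from $n$ to
$n+2$, the exponent $s/2$ grows by at least $12.5$. As $Dp\ge20$ and
$(20/14)^{12.5}>7$, the right side increases. Thus $\mu(\Gamma)>\beta_n$.

From now on $\ell=\Q(\sqrt{-7})$. Then $h=1$, and \eqref{master} becomes
\begin{equation}
\label{seven}
\frac{\mu(\Gamma)}{\beta_n}\ge\frac1{\theta_n\,w(2,r)}
\prod_p\frac{\lambda_p}{\iota_p}.
\end{equation}
By Lemma \ref{local} every factor of the product is at least one. The split
primes other than $2$ are at least $11$, and $(11/2)^{n^2/4}>7^{n/2}$. By
\eqref{cheap} we may therefore assume that $\A$ ramifies only above $2$. Put
$d=d_2$.

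{\it Odd $n$.} The factor at $2$ is at least $w(2,d)\ge w(2,r)$, so
$\mu(\Gamma)\ge\beta_n$. Equality requires that $d=r$, that $P_2$ is maximal,
and that all the other factors equal one. By Lemma \ref{local} these are the
conditions of Example \ref{exU}.

{\it Even $n$, with $G$ not quasi-split at some nonsplit prime $p$.} If $p=7$,
the factor at $p$ is at least $\theta_n$. If $p$ is inert, the factor is at
least $(3^n-1)/4$. This exceeds $\theta_n$: for $n=12$ the two numbers are
$132860$ and $117648$, and their ratio grows with $n$. The factor at $2$ is at
least $w(2,d)\ge w(2,2)$. Hence $\mu(\Gamma)\ge\beta_n$, and Lemma \ref{local}
shows that equality requires the conditions of Example \ref{exU}.

{\it Even $n$, with $G$ quasi-split at all nonsplit primes.} By Proposition
\ref{parity} we have $n/d\equiv n/2-1\pmod2$. This excludes $d=2$, and for
$n=12$ it also excludes $d=3$. Lemma \ref{price}(c) gives
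\[\frac{w(2,d)}{w(2,2)}>f(d):=\frac1d\,2^{n^2/4-n^2/(2d)},\]
and $f$ is increasing on the interval $[3,n]$. For $n\ge18$ we have
$f(3)=2^{n^2/12}/3>7^{n/2}$. For $n=14,16$ we have $d\ge4$ and
$f(4)=2^{n^2/8}/4>7^{n/2}$. For $n=12$ and $d\ge6$ we have
$f(6)=2^{24}/6>7^6$. In all these cases \eqref{seven} gives
$\mu(\Gamma)>\beta_n$.

The only remaining case is $n=12$, $d=4$. Here
\[\frac{w(2,4)}{w(2,2)}=\frac{3\cdot63\cdot1023}2=\frac{193347}2.\]
Since $193347>\theta_{12}$, it suffices to gain a factor of $2$ at the prime
$7$. If $P_7$ is not special, then $\lambda_7>2$. If $P_7$ is special, the
class $(1,-1)$ interchanges the two special vertices \cite[Section 3]{ES} and
so does not lie in $B$. The group $Y$ in the proof of Lemma \ref{index} is
$\{\pm1\}$ here, so the index bound of that lemma is halved. In either case
$\mu(\Gamma)>\beta_{12}$.
\end{IEEEproof}

The functional equations turn $\beta_n$ into a rational number. For $n\ge12$
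the smallest compact arithmetic complex hyperbolic orbifolds of dimension $n-1$
have Euler characteristic of absolute value
\[n^2\beta_n=\frac{n\,\theta_n\,w(2,r)}{2^{n-1}}
\prod_{\substack{2\le i\le n\\ i\text{ even}}}|\zeta(1-i)|
\prod_{\substack{3\le i\le n\\ i\text{ odd}}}|L(1-i,\chi_{-7})|.\]
As a check on the normalization, this expression equals $1/7$ for $n=3$. That
is the value found in \cite{PY} for the maximal lattices containing the group
of Mumford's plane.

\section{Analysis of the borderline dimensions}
\label{border}

Both counterexamples are defined over $k=\Q(\sqrt5)$ by Hermitian forms that
are definite at one real place, so they are cocompact. Both groups are
quasi-split at every finite place, and we choose the $P_v$ so that
$\lambda_v=1$. The character $\chi_5$ of $k$ satisfies $L(i,\chi_5)<1$ for
$i\ge2$, and $L(2,\chi_5)=4\pi^2/(25\sqrt5)<0.71$. Hence
\[E\le\prod_{i=2}^n\zeta_k(i)<0.71\prod_{i=2}^n\zeta(i).\]

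\subsection{The group $\SL_8(\R)$}

Let $\ell$ be the quartic field of discriminant $-275$. It contains $k$, has
two real places, and has $\delta=11$. Let $G$ be the special unitary group of
the form $\sum_{i=1}^8x_i\bar x_i$ on $\ell^8$. It gives $\SL_8(\R)$ at one
real place of $k$ and $\SU(8)$ at the other. The form has determinant $1$ and
rank divisible by $4$, so it is hyperbolic at every nonsplit finite place.
Since $\log V_8<-38.77$, Proposition \ref{prasad} gives
\[\log\frac{\mu(\Lambda)}{\mu(\SL_8(\Z))}
<\log\bigl(0.71\cdot5^{31.5}\,11^{13.5}\,V_8\bigr)<43.96.\]
On the other hand, $\log(w(2,8)w(3,8))>44.19$. Thus
$\mu(\Lambda)<0.8\,\alpha_8$, and Theorem \ref{mainR} fails for $n=8$.

\subsection{The group $\SU(10,1)$}

Let $\ell$ be the fifth cyclotomic field, so that $\delta=5$. Let $G$ be the
special unitary group of the form
\[x_1\bar x_1+\cdots+x_{10}\bar x_{10}-\tfrac{1+\sqrt5}2\,x_{11}\bar x_{11}.\]
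It is quasi-split at all finite places because its rank is odd. The lattice
$\Lambda Z$ contains $\Lambda$ with index $11$. Since $\log V_{11}<-55.39$, we
get
\[\log\frac{11\,\mu(\Lambda Z)}{V_{11}}
<\log\bigl(2.3\cdot5^{92.5}\,V_{11}\bigr)<94.4.\]
By Lemma \ref{price}(a),
\[\log\frac{11\,\beta_{11}}{V_{11}}
>\log\bigl(0.288\cdot7^{32.5}\,2^{55}/11\bigr)>97.7.\]
Thus $\mu(\Lambda Z)<\beta_{11}/25$, and Theorem \ref{mainU} fails for $n=11$.

\section{Concluding remarks and suggestions for further work}

We have determined the smallest cocompact lattices in $\SL_n(\R)$ for $n\ge9$,
and the smallest cocompact arithmetic lattices in $\SU(n-1,1)$ for $n\ge12$.
In these ranges it is cheaper to obtain compactness from ramification than from
a compact real place. In the complex hyperbolic case this makes the minimum
depend on the factorization of $n$:
\[\log\frac{\beta_n}{V_n}=\frac{n^2}4\log\bigl(7\cdot4^{1-1/r}\bigr)+O(n).\]

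The cases $3\le n\le8$ for $\SL_n(\R)$ and $4\le n\le11$ for $\SU(n-1,1)$
remain open. There the larger fields of definition compete, and one would need
sharper class number estimates than \eqref{class}, together with tables of
number fields. It is also natural to consider the groups $\SU(p,q)$ with
$p\ge q\ge2$. Any algebra of index greater than $q$ then gives a cocompact
lattice, so we expect the least such divisor of $p+q$ to take over much of the
role of $r$. Finally, we do not know whether a nonarithmetic compact complex
hyperbolic orbifold can be smaller than the ones found here.

\end{document}
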